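\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Eeff}{E_{\rm eff}}
\newcommand{\LQ}{\Lambda_{QCD}}

\begin{document}

\begin{center}
{\bf\LARGE The Bandwidth of Habitable Universes}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf\large Abstract}
\end{center}

Bjorken has studied an ensemble of universes whose standard-model
parameters scale with the de Sitter radius $R$, and has estimated that
life requires $R$ to lie within a factor $\sqrt2$ of our own value $R_0$.
We calculate this bandwidth. In the ensemble Newton's constant, the
fine-structure constant and the light masses change together. We prove,
for a one-zone model of helium burning, that their joint effect on carbon
and oxygen is bracketed by explicit shifts of the Hoyle level alone. For
both of Bjorken's limiting laws for the light masses, his 100 keV
tolerance and recent lattice QCD results then reduce the factor $\sqrt2$
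to at most 1.15. Between those limits, however, lies a law for which every
size from $R_0/10$ to $10R_0$ passes the same test. With the present-day
tolerance the range extends from $R_0/30$ to $30R_0$. This second result
does not depend on how nuclear forces vary with quark mass, and it shows
that a narrow bandwidth does not follow from the scaling hypothesis alone.

\section{Introduction}

A positive cosmological constant gives a universe a size, the radius
$R=H_\infty^{-1}$ of its eventual horizon. Bjorken \cite{bj} proposed that
the other scales of the standard model are powers of this size, and that
they all meet for a universe of Planck dimensions. The result is a family
of universes labeled by one number, and one may ask which of them could
support life like ours.

The sharpest condition comes from the production of carbon through the
Hoyle resonance. Bjorken took this process to be twenty times as sensitive
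as the binding of the deuteron, and arrived at $0.7<R/R_0<1.5$, where the
subscript zero denotes our universe. He later quoted a factor two in
either direction, and regarded that conclusion as rather robust against
our ignorance of the light quark masses \cite{bj2}.

Much has been learned since. Nuclear lattice calculations relate the
energy of the resonance to the fine-structure constant and to the
two-nucleon scattering lengths \cite{ep,lme}. Lattice QCD has just
supplied the quark-mass dependence of those lengths \cite{basc}. Stellar
models tell us how far the resonance may be moved \cite{ocs,sch,ek,hag}.

These results cannot simply be multiplied together. The stellar models
keep gravity fixed, whereas in Bjorken's ensemble $Gm_p^2$ varies about
ninety times faster than $\alpha$. The reaction
$^{12}{\rm C}(\alpha,\gamma)^{16}{\rm O}$, which destroys carbon, also
changes, and it has recently been claimed to be extraordinarily sensitive
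to $\alpha$ \cite{mmm}. We need a way to carry the existing stellar
results over to universes in which all these things vary at once.

We set out the scaling laws in Section 2 and the nuclear physics in
Section 3. In Section 4 we derive the required comparison, which involves
no expansion in the changes of the rates. In Section 5 we apply it, and
find that the bandwidth is considerably narrower than Bjorken's estimate
at both edges of his region of uncertainty, and far wider in its middle.
Section 6 collects the lessons and the limitations.

\section{Scaling of the Parameters}

We take the fixed point at the Planck mass $M$, so that the hypothesis of
Ref.~\cite{bj} reads $X/M=(X_0/M)^{1+x}$ for $X=\LQ$ and for the
electroweak scale $X=v$. Here
\begin{equation}
x=\frac{\ln(R/R_0)}{L_0},\qquad L_0=\ln MR_0=140.5 .
\end{equation}
To the same approximation $1/\alpha$ is proportional to $\ln MR$. It is
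convenient to choose units in which $\LQ$ is 200 MeV in every universe.
Since $2\ln(M/\LQ)_0=91.1$ and $\ln(v/\LQ)_0=7.1$, we have
\begin{equation}
\frac{G}{G_0}=e^{-91.1x},\qquad \frac{v}{v_0}=e^{7.1x},\qquad
\delta\equiv\frac{\alpha}{\alpha_0}-1=-\frac{x}{1+x}.
\label{flow}
\end{equation}

The light masses are less certain. Bjorken lets $m/v$ be either a power of
$MR$ or a power of $\ln MR$, and admits the region in between. In our
units his two limiting laws are
\begin{equation}
\ln\frac{m}{m_0}=x\ln\frac{m_0}{\LQ},\qquad\qquad
\ln\frac{m}{m_0}=7.1x-n\ln(1+x),
\label{laws}
\end{equation}
with $n=3$ for the light quarks and $n=4$ for the electron. Let $\kappa$
and $\kappa_e$ be the slopes $d\ln m/dx$ at $x=0$ for the mean light quark
mass $m_q=3.4$ MeV and for the electron. Then
\begin{equation}
(\kappa,\kappa_e)=(-4.1,\,-6.0)\ \ \mbox{(power)},\qquad
(\kappa,\kappa_e)=(+4.1,\,+3.1)\ \ \mbox{(logarithm)}.
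\label{slopes}
\end{equation}
As in Ref.~\cite{bj}, we keep $m_u/m_d$ fixed and neglect the influence of
the strange quark on nuclei.

The two laws have slopes of opposite sign. The region between them
therefore contains, for all $|x|<1/2$, the law
\begin{equation}
m_q/\LQ={\rm const},\qquad m_e/\LQ={\rm const},
\label{locked}
\end{equation}
which we shall call the locked law. For the quarks it runs through the
center of the region.

\section{Nuclear Properties in the Ensemble}

\subsection{The Hoyle Level}

Let $E$ be the energy of the Hoyle level above the threshold for three
alpha particles, with $E_0=379.5$ keV. For small changes of the parameters,
nuclear lattice effective field theory gives \cite{ep,lme}
\begin{align}
E-E_0&=Q_q\ln\frac{m_q}{m_{q0}}+Q_{em}\,\delta,\qquad
Q_{em}=3.99(9)\ {\rm MeV},\label{hoyle}\\
Q_q&=68.2\ {\rm MeV}\times
\left[-0.572(19)A_s-0.933(15)A_t+0.068(7)\right].\label{Qq}
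\end{align}
Here $A_s$ and $A_t$ are the derivatives of the inverse singlet and
triplet scattering lengths with respect to the pion mass.

These derivatives were long uncertain. The model estimates used in
Ref.~\cite{ep} correspond to $Q_q=5(11)$ MeV. The lattice data used in
Ref.~\cite{lme}, whose reliability those authors themselves questioned,
correspond to $-37(14)$ MeV. The BaSc collaboration \cite{basc} has now
reached a pion mass of 200 MeV, and has analyzed its data with two power
countings. Inserting its results in Eq.~(\ref{Qq}), with errors added in
quadrature, we find
\begin{equation}
\begin{array}{lccc}
 & A_s & A_t & Q_q\\
\mbox{Weinberg} & -0.39(6) & -0.35(9) & 42(6)\ {\rm MeV}\\
\mbox{Kaplan--Savage--Wise} & -0.85(15) & -0.16(11) & 48(9)\ {\rm MeV}.
\end{array}
\end{equation}
The schemes disagree about $A_s$, but they agree about the combination
which matters here. Heavier quarks raise the level, contrary to the sign
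adopted in Ref.~\cite{lme}. Discretization errors remain to be assessed,
and a partially quenched calculation \cite{chak} finds the opposite trend
in the two-nucleon energies. We shall use 45 MeV for estimates, while our
bound will require only
\begin{equation}
|Q_q|\ge30\ {\rm MeV}.\label{Qbound}
\end{equation}

At density $\rho$ and temperature $T$ the triple-alpha rate per baryon is
proportional to
\begin{equation}
\rho^2T^{-3}\,\Gamma_\gamma\,e^{-w}\,e^{-E/T},\qquad
w=\ln(1+\Gamma_\gamma/\Gamma_\alpha).
\label{rate3}
\end{equation}
In our universe $\Gamma_\gamma=3.7$ meV and $\Gamma_\alpha\simeq9$ eV
\cite{ff}, so that $w$ is negligible. But $\Gamma_\alpha$ falls quickly if
the level is lowered \cite{ek}. It contains the barrier factor
\begin{equation}
\exp\left[-24.1\,(1+\delta)\sqrt{288\ {\rm keV}/E_h}\,\right],
\label{width}
\end{equation}
where $E_h$ is the energy above the $^8{\rm Be}+\alpha$ threshold. We
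overestimate the effect by assigning the whole of any downward shift of
$E$ to $E_h$. A shift of 115 keV at $\delta\simeq0$ then gives $w<0.4$.

For the locked law we shall be concerned with sizes within a factor 30 of
ours, that is with
\begin{equation}
|x|\le0.0242,\qquad |\delta|<0.025,\qquad 283\ {\rm keV}<E<481\ {\rm keV}.
\label{range}
\end{equation}
In this range Eq.~(\ref{width}) gives $w<0.06$, and $w$ changes by less
than $3|x|$. The radiative width varies as $\alpha E_\gamma^5$, with
$E_\gamma=3.2$ MeV. Allowing nearly 2 MeV of $E_\gamma$ to be Coulomb
energy, we take $\Gamma_\gamma\propto\alpha^{1\pm3}$. Thus
\begin{equation}
\left|\Delta\ln\left(\Gamma_\gamma e^{-w}\right)\right|\le7|x| .
\label{pref}
\end{equation}

\subsection{Alpha Capture on Carbon}

The competing reaction has the usual nonresonant rate,
\begin{equation}
\langle\sigma v\rangle\propto T^{-2/3}S(E_G)\,e^{-\tau},\qquad
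\tau=\frac{141.9\,(1+\delta)^{2/3}}{(T/{\rm keV})^{1/3}},\qquad
E_G=\frac{\tau T}{3}.
\label{rate2}
\end{equation}
The astrophysical factor $S$ is dominated by the tails of two levels of
$^{16}$O, bound by $B=45$ keV and $B=245$ keV \cite{deb}. Each tail varies
as $(E_G+B)^{-2}$, so we take $-2\le d\ln S/d\ln E_G\le0$.

For reasons given in Section 4.2, the temperatures of interest are
\begin{equation}
14\le z\equiv E/T\le30 .\label{z}
\end{equation}
Together with Eq.~(\ref{range}) this puts $T$ between 9.4 and 34.4 keV. At
$\delta=0$, $\tau$ then lies between 43.6 and 67.2, and
\begin{equation}
\nu\equiv\frac{d\ln (T^3\langle\sigma v\rangle)}{d\ln T}
=\frac{\tau+7}{3}+\frac23\,\frac{d\ln S}{d\ln E_G}
\qquad\mbox{obeys}\qquad 15.5\le\nu\le25 .
\label{nu}
\end{equation}

Now change $\alpha$ at fixed temperature and fixed strong interaction, and
write $\Delta\ln\langle\sigma v\rangle=-h\delta$. There are three
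contributions to $h$.

1. The exponential in Eq.~(\ref{rate2}) contributes $2\tau/3$, which lies
between 29 and 45.

2. The barrier ends at a radius $a\simeq5.4$ fm. This supplies a factor
$\exp(4\sqrt{2Z_1Z_2\alpha\mu a})=\exp(14.6\sqrt{1+\delta})$, where $\mu$
is the reduced mass, and this factor behaves as $\alpha^{7.3}$. The
radiative and reduced widths and the centrifugal barrier add a few powers
of either sign. We represent all of them by $\alpha^p$ with
$0\le p\le15$, which contributes $-p$.

3. The levels move. By the Feynman--Hellmann theorem
$\Delta B=-Q_O\delta$, where $Q_O$ is the Coulomb energy of the oxygen
level less that of $^{12}{\rm C}+\alpha$. The formula
$\frac35Z(Z-1)\alpha/r$, with the equivalent uniform charge radii 3.48,
3.19 and 2.17 fm, gives $13.9-8.1-0.8=5.0$ MeV for the ground state. The
excited states are more extended, and we take $0\le Q_O\le5.2$ MeV. We let
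the response of $S$ lie anywhere between zero and that of its most
sensitive part, the 45 keV level. The contribution to $h$ is then
negative, and in magnitude at most
\begin{equation}
-\frac2\delta\,\ln\left(1-\frac{Q_O\delta}{E_G+B}\right).
\end{equation}
Under Eqs.~(\ref{range}) and (\ref{z}) this is below 42 for $\delta<0$ and
below 39 for $\delta>0$.

For $\delta>0$ the level may also emerge above threshold, at an energy
$E_r\le84$ keV. The ratio of resonant capture to capture in the tail is
\begin{equation}
\frac{\sqrt\pi\,(E_G-E_r)^2}{\Gamma'_\gamma\sqrt{E_GT/3}}\,
\exp\left[\tau-2\pi\eta(E_r)-E_r/T\right],
\label{res}
\end{equation}
where $\Gamma'_\gamma=55$ meV is the radiative width of the level and
$2\pi\eta=20.6(1+\delta)(E_r/{\rm MeV})^{-1/2}$. The worst case is
$E_r=84$ keV and $T=16$ keV, where the ratio is
$4\times10^7e^{-20.7}\simeq0.04$. This lowers $h$ by at most 2. The ratio
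grows rapidly with $\delta$, which is why we stop at $R_0/30$. Adding the
contributions, we obtain
\begin{equation}
-30\le h\le45 .\label{h}
\end{equation}

This conflicts with Ref.~\cite{mmm}, where $S$ changes by amounts of order
unity for $|\delta|\le2\times10^{-4}$. In that calculation the same
variation moves the $1^-$ resonance near 2.4 MeV by 0.06 MeV, so that
$|\alpha\,\partial E_{\rm res}/\partial\alpha|$ is at least 150 MeV. But
at fixed strong interaction this derivative is a difference of Coulomb
energies, and the entire Coulomb energy of $^{16}$O is only 14 MeV. What
is held fixed in Ref.~\cite{mmm} is a set of Coulomb-modified
effective-range parameters and counterterms, which must themselves depend
on $\alpha$. That variation is therefore not the one needed here.

\section{Stars}

\subsection{Gravity}

The helium core of a massive star consists of ideal gas and radiation,
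with a Thomson opacity $\chi\propto\alpha^2/m_e^2$. In terms of the
enclosed mass $m$ and the luminosity $L$, its structure obeys
\begin{equation}
\frac{dP}{dm}=-\frac{Gm}{4\pi r^4},\qquad
\frac{dr}{dm}=\frac1{4\pi r^2\rho},\qquad
\frac{dP_{\rm rad}}{dm}=-\frac{\chi L}{16\pi^2r^4},
\end{equation}
with the last equation replaced by an adiabat in convective regions. If
$G\to gG$ and $\chi\to c\chi$, substitution shows that for any $b>0$
solutions are carried into solutions by
\begin{equation}
m\to g^{-3/2}m,\quad r\to\frac{r}{b\sqrt g},\quad T\to bT,\quad
\rho\to b^3\rho,\quad L\to\frac{L}{c\sqrt g}.
\end{equation}
This is the classical homology, used for varying $G$ since Teller
\cite{teller,adams}. Corresponding stars have the same value of
$D=\rho/T^3$. Their rates of heat loss per unit mass are independent of
the temperature scale $b$, and stand in the ratio
\begin{equation}
\Theta=\frac gc=\frac{G}{G_0}\left(\frac{m_e\,\alpha_0}{m_{e0}\,\alpha}\right)^2,
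\qquad \ln\Theta\simeq-(89.1-2\kappa_e)\,x .
\label{Theta}
\end{equation}
The temperature settles wherever the nuclear reactions make good this
loss.

\subsection{Helium Burning}

We treat the burning region as a single mixed zone in thermal balance, a
standard approximation \cite{arnett}. Hogan \cite{hogan} has used a
related thermostat argument to estimate the effect of moving the
resonance. Let $Y$ and $C$ be the numbers of helium and carbon nuclei per
baryon. The two reactions proceed at the rates $r_3=D^2Y^3f_3(T)$ and
$r_2=DYCf_2(T)$, where $f_3$ follows from Eq.~(\ref{rate3}) and
$f_2\propto T^3\langle\sigma v\rangle$. Then
\begin{equation}
\dot Y=-3r_3-r_2,\qquad \dot C=r_3-r_2,\qquad
q_3r_3+q_2r_2=\Theta\,\ell(Y).
\label{model}
\end{equation}
The structure of the star enters through the positive functions $D(Y)$ and
$\ell(Y)$. By homology they are the same for corresponding stars, and we
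shall not need to know them. The energy releases $q_2$ and $q_3$, both near
7 MeV, change by only a percent or two, and we hold them fixed. Burning
starts with $C=0$ and is followed to some small final value of $Y$.

Both $f_2$ and $f_3$ increase with $T$, so the last of Eqs.~(\ref{model})
determines $T$ as a function of $Y$ and $C$. Eliminating the time gives
\begin{equation}
-\frac{dC}{dY}=\frac{1-\beta}{3+\beta},\qquad \beta(Y,C)=\frac{r_2}{r_3}.
\label{ode}
\end{equation}

By a \emph{reference universe} we mean one with $\Theta=1$, with our own
capture rate $f_2^0$, and with $f_3=AT^3e^{-E'/T}$, where $A$ has our own
value and only $E'$ is varied. This is the family studied in
Ref.~\cite{hag}. Write $\beta_{E'}$ and $C_{E'}$ for its branching ratio
and its carbon abundance. If $E'$ is raised at fixed $Y$ and $C>0$, then
$T$ must rise to restore the balance. Hence $r_2$ rises, and by the
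balance equation $r_3$ falls. So $\beta_{E'}$ increases strictly with
$E'$, and by Eq.~(\ref{ode}) $C_{E'}(Y)$ decreases strictly.

Now take any member of the ensemble, and define $k_2(T)$ and $k_3$ by
\begin{equation}
f_2/\Theta=k_2\,f_2^0(T),\qquad f_3/\Theta=k_3\,AT^3e^{-E/T}.
\label{k}
\end{equation}
At each instant define $\xi$ and $\Eeff$ by
\begin{equation}
f_2^0(\xi T)=k_2\,f_2^0(T),\qquad
\Eeff=\xi\left[E+T\,(3\ln\xi-\ln k_3)\right].
\label{Eeff}
\end{equation}
The second definition is arranged so that
$A(\xi T)^3e^{-\Eeff/\xi T}=k_3AT^3e^{-E/T}$. Consider the reference
universe with $E'=\Eeff$, at the same $Y$ and $C$ and at the temperature
$\xi T$. Its rates are exactly $r_2/\Theta$ and $r_3/\Theta$. They satisfy
its balance equation, so $\xi T$ is in fact its temperature, and
\begin{equation}
\beta(Y,C)=\beta_{\Eeff}(Y,C).
\end{equation}

Suppose that $E_1\le\Eeff\le E_2$ throughout the burning. Then
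$\beta_{E_1}\le\beta\le\beta_{E_2}$ at every point of the trajectory. The
right side of Eq.~(\ref{ode}) decreases with $\beta$ and is smooth in $C$,
so the comparison theorem for a first-order equation gives
\begin{equation}
C_{E_2}(Y)\le C(Y)\le C_{E_1}(Y).
\label{compare}
\end{equation}
Each inequality needs only the corresponding bound on $\Eeff$. The oxygen
abundance follows from baryon conservation, and $C_{E'}$ is continuous in
$E'$. We conclude that \emph{the carbon and oxygen left by helium burning
are exactly those of a reference universe whose Hoyle energy lies between
the least and the greatest values of $\Eeff$.}

To use this result we need only a rough range of temperatures. Our own
massive stars burn most of their helium between about 14 and 22 keV, where
$z$ lies between 17 and 27. The balance equation fixes $k_3T^3e^{-z}$ up
to a factor of order unity. Hence $z$ is displaced by about
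$\ln k_3+3\ln(E/E_0)$, which is less than 2 in magnitude in all the cases
below. This is the reason for adopting Eq.~(\ref{z}).

\section{The Bandwidth}

We shall say that a universe passes the test if its helium burning leaves
the same products as that of a reference universe with
\begin{equation}
|E'-E_0|\le100\ {\rm keV}.\label{strict}
\end{equation}
This is the tolerance used by Bjorken and in Ref.~\cite{ep}, following
Refs.~\cite{ocs,sch}. The more recent stellar models of Ref.~\cite{hag},
as summarized in Ref.~\cite{lme}, give net production of both elements at
solar metallicity for
\begin{equation}
-150\ {\rm keV}\le E'-E_0\le160\ {\rm keV},\label{loose}
\end{equation}
and over a still wider range at low metallicity. By the bandwidth we mean
the largest interval of sizes, containing $R_0$, in which the test is
passed.

\subsection{The Two Limiting Laws}

For either law in Eq.~(\ref{laws}), Eqs.~(\ref{slopes}), (\ref{hoyle}) and
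(\ref{Qbound}) give
\begin{equation}
|dE/dx|=|\kappa Q_q-Q_{em}|\ge118\ {\rm MeV}.
\end{equation}
On one side of $R_0$ there is therefore a universe with $E=E_0+115$ keV,
and on the other side one with $E=E_0-115$ keV, both having
$|x|<9.8\times10^{-4}$. We show that both fail the test.

First omit the dependence of the capture rate on the quark mass. By
Eq.~(\ref{Theta}), $|\ln\Theta|<0.10$. The estimates of Section 3.2 then
give $|\ln k_2|<0.15$ and $\nu>15$, so that $|\ln\xi|<0.01$. For the
raised level $T<36$ keV and $|\ln k_3|<0.11$. For the lowered level
$T<19$ keV and, including $w$, $|\ln k_3|<0.51$. In both cases
Eq.~(\ref{Eeff}) gives $|\Eeff-E|<14$ keV, and $\Eeff$ stays outside the
range (\ref{strict}).

For the omitted dependence we adopt the sign argument of Oberhummer,
Cs\'ot\'o and Schlattl \cite{ocs}. A weaker nuclear force, which raises
the Hoyle level, also raises the oxygen levels and speeds the capture. A
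stronger force does the reverse. Since $\Eeff$ increases with $k_2$, this
moves $\Eeff$ further from $E_0$ in both cases. By Eq.~(\ref{compare})
both universes fail, and the bandwidth lies within
$|\ln(R/R_0)|<0.138$, or
\begin{equation}
\frac1{1.15}<\frac R{R_0}<1.15 .\label{narrow}
\end{equation}

The same steps, with 180 keV in place of 115 keV, put the carbon-poor edge
of the wider tolerance (\ref{loose}) within a factor 1.24 of $R_0$. We
make no claim about its oxygen-poor edge. There the fall of
$\Gamma_\alpha$ begins to offset the lowering of the level, an effect
which the reference universes do not contain.

\subsection{The Locked Law}

For the law (\ref{locked}), $Q_q$ drops out, together with every other
dependence on the quark mass. What remains is $E=E_0+Q_{em}\delta$.
Equations (\ref{pref}), (\ref{h}), (\ref{Theta}) and (\ref{k}) give, in
the range (\ref{range}),
\begin{equation}
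82\le\frac{\ln k_3}{x}\le97,\qquad 58\le\frac{\ln k_2}{x}\le136 .
\end{equation}
By the mean value theorem $\ln\xi=(\ln k_2)/\nu$, with $\nu$ evaluated
between $T$ and $\xi T$. Both temperatures are within the range covered by
Eq.~(\ref{nu}). Using also Eq.~(\ref{z}), we find
\begin{equation}
2.3\le\frac{\ln\xi}{x}\le8.8,\qquad
1.8\le\frac{\ln k_3-3\ln\xi}{z\,x}\le6.5 .
\end{equation}
It follows from Eq.~(\ref{Eeff}) that $\Eeff$ always lies between
\begin{equation}
E\,e^{2.3x}(1-6.5x)\qquad\mbox{and}\qquad E\,e^{8.8x}(1-1.8x).
\label{envelope}
\end{equation}
Because $d\ln E/dx<-8.5$, both expressions decrease with $x$, and it is
enough to evaluate them at the ends of an interval. With $Q_{em}$ anywhere
between 3.90 and 4.08 MeV, the results are as follows.
\begin{center}
\begin{tabular}{ccccc}
\hline
$R/R_0$ & $x$ & $\delta$ & $G/G_0$ & $\Eeff-E_0$ (keV)\\
\hline
$1/30$ & $-0.0242$ & $+0.0248$ & 9.1 & $+22$ to $+147$\\
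$1/10$ & $-0.0164$ & $+0.0167$ & 4.5 & $+16$ to $+98$\\
$10$ & $+0.0164$ & $-0.0161$ & 0.22 & $-89$ to $-24$\\
$30$ & $+0.0242$ & $-0.0236$ & 0.11 & $-128$ to $-39$\\
\hline
\end{tabular}
\end{center}
By Eq.~(\ref{compare}), the bandwidth contains
\begin{equation}
\frac1{10}\le\frac R{R_0}\le10\quad\mbox{for tolerance (\ref{strict})},
\qquad
\frac1{30}\le\frac R{R_0}\le30\quad\mbox{for tolerance (\ref{loose})}.
\label{wide}
\end{equation}

\subsection{Other Conditions}

We should check that no other condition considered in Ref.~\cite{bj} cuts
into the range (\ref{wide}).

The ratios $m_\pi/m_p$ and $m_e/m_p$ are unchanged, and $\alpha$ moves by
at most 2.5 percent. Chemistry is thus nearly unaffected, the deuteron
stays bound, and the diproton stays unbound. The electromagnetic part of
$m_n-m_p$ is about 1 MeV, so this difference moves by about 25 keV. The
margins are 782 keV for the stability of hydrogen and 420 keV for
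$pp\to de^+\nu$.

The neutrino decoupling temperature scales as $(v^4/M)^{1/3}$, which in
our units is $e^{-5.7x}$, and changes by at most 15 percent. The
neutron-to-proton ratio at decoupling rises from about $1/6$ to no more
than 0.22. The primordial helium fraction stays below 0.4, and hydrogen
remains plentiful.

Bjorken's factor for the growth of density perturbations is proportional
to $(Rv^4/M^3\alpha^{2n})^{2/3}$, with $n=2$ or 3. Its logarithmic slope
in $x$ is $\frac23(140.5-153.8+2n)$, so it changes by less than 17
percent.

Finally, the lifetimes of corresponding stars vary as $1/\Theta$, and at
$R_0/30$ they are about nine times shorter than ours. The counterparts of
our red dwarfs would still last for more than ten billion years.

\section{Lessons and Open Questions}

\noindent 1. \emph{How wide is the bandwidth?}

That depends on the slope $\kappa$. If we linearize Eq.~(\ref{Eeff}) and
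omit the quark-mass dependence of the capture rate, tolerance
(\ref{strict}) gives the estimate
\begin{equation}
\left|\ln\frac R{R_0}\right|\lesssim
\frac{L_0\times100\ {\rm keV}}{Q_q\,|\kappa-\kappa_*|}
\simeq\frac{0.31}{|\kappa-\kappa_*|}.
\end{equation}
Here $\kappa_*$ is the slope at which the quark mass cancels the effects
of $\alpha$ and $G$. By Eq.~(\ref{envelope}) it lies between 0 and 0.2.
For the two limiting laws the estimate is a factor 1.08. A factor $\sqrt2$
is exceeded for $|\kappa-\kappa_*|<0.9$, which is about a fifth of the
admitted slopes. Widths like those of Eq.~(\ref{wide}) occur for only a
few percent of them, but these include the simple possibility that the
light masses track the QCD scale.

\medskip
\noindent 2. \emph{Can our presence still explain why the universe is
large?}

It probably can, although the argument must then rest on gravity. Measured
in atomic periods, the lifetimes of corresponding stars vary as
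$\alpha^2m_e/\Theta$, which is $(R/R_0)^{(87-\kappa_e)/L_0}$. The exponent
lies between 0.60 and 0.66 for all the admitted slopes. Our longest-lived
stars last about $10^{13}$ years. If life needs $10^9$ years, a criterion
of the kind reviewed in Ref.~\cite{adams}, then $R\gtrsim10^{-7}R_0$, which
is still some $10^{54}$ Planck lengths. This is only an order-of-magnitude
estimate, since the homology of Section 4.1 is not accurate for the
lightest stars.

\medskip
\noindent 3. \emph{What has been assumed?}

The comparison (\ref{compare}) is exact within the model (\ref{model}),
and it applies to any joint variation of the constants, whether or not
Bjorken's hypothesis holds. The model itself omits the later stages of
burning, which contribute to the yields from which the tolerances were
obtained. Equations (\ref{narrow}) and (\ref{wide}) also use the
temperature range (\ref{z}) and the nuclear inputs of Section 3. Only
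Eq.~(\ref{narrow}) needs the lattice bound (\ref{Qbound}) and the sign
argument of Ref.~\cite{ocs}. Its width would change by about 15 percent if
$\LQ$ were defined as 330 MeV. We have not located the outer edges of the
bandwidth for the locked law, nor excluded separate habitable intervals
far from $R_0$.

\medskip
\noindent 4. \emph{What would settle the matter?}

On the nuclear side, the missing quantity is the quark-mass dependence of
the two oxygen levels. Equation (\ref{res}) shows that a rise of the
shallower one by little more than 130 keV opens a new channel for
destroying carbon. The larger question is how the light masses scale.
Within the region which Bjorken left open, the ratio of the largest to the
smallest size in the bandwidth may be less than 1.33 or more than 100.

\begin{thebibliography}{99}

\bibitem{bj} J.~D.~Bjorken, ``Cosmology and the Standard Model,''
Phys. Rev. D {\bf 67}, 043508 (2003), hep-th/0210202.

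\bibitem{bj2} J.~D.~Bjorken, ``The Classification of Universes,''
astro-ph/0404233.

\bibitem{ep} E.~Epelbaum, H.~Krebs, T.~A.~L\"ahde, D.~Lee and
U.-G.~Mei{\ss}ner, Eur. Phys. J. A {\bf 49}, 82 (2013), arXiv:1303.4856.

\bibitem{lme} T.~A.~L\"ahde, U.-G.~Mei{\ss}ner and E.~Epelbaum,
Eur. Phys. J. A {\bf 56}, 89 (2020), arXiv:1906.00607,
Eqs.~(17)--(19), (28)--(34) and (40).

\bibitem{basc} J.~Baeza-Ballesteros {\em et al.} (BaSc Collaboration),
``Quark-mass dependence of two-nucleon scattering,'' arXiv:2611.07864,
Table II.

\bibitem{ocs} H.~Oberhummer, A.~Cs\'ot\'o and H.~Schlattl,
Science {\bf 289}, 88 (2000), astro-ph/0007178.

\bibitem{sch} H.~Schlattl {\em et al.}, Astrophys. Space Sci. {\bf 291},
27 (2004), astro-ph/0307528.

\bibitem{ek} S.~Ekstr\"om {\em et al.}, Astron. Astrophys. {\bf 514},
A62 (2010), arXiv:0911.2420.

\bibitem{hag} L.~Huang, F.~C.~Adams and E.~Grohs, Astropart. Phys.
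{\bf 105}, 13 (2019), arXiv:1809.09168.

\bibitem{mmm} U.-G.~Mei{\ss}ner, B.~Ch.~Metsch and H.~Meyer,
``Fine-tunings in radiative $\alpha$-particle capture on $^{12}$C at
astrophysical energies,'' arXiv:2601.11180.

\bibitem{chak} D.~Chakraborty, N.~Chavez, X.~Gao, N.~Mathur and
S.~Mukherjee, arXiv:2603.28872.

\bibitem{ff} M.~Freer and H.~O.~U.~Fynbo, Prog. Part. Nucl. Phys.
{\bf 78}, 1 (2014).

\bibitem{deb} R.~J.~deBoer {\em et al.}, Rev. Mod. Phys. {\bf 89},
035007 (2017), arXiv:1709.03144.

\bibitem{teller} E.~Teller, Phys. Rev. {\bf 73}, 801 (1948).

\bibitem{adams} F.~C.~Adams, Phys. Rept. {\bf 807}, 1 (2019),
arXiv:1902.03928.

\bibitem{arnett} See, for example, D.~Arnett, {\em Supernovae and
Nucleosynthesis} (Princeton University Press, 1996).

\bibitem{hogan} C.~J.~Hogan, Phys. Rev. D {\bf 74}, 123514 (2006),
astro-ph/0602104.

\end{thebibliography}

\end{document}
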